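# A short proof of the $\gamma^{-1/2}$ rate in the incompressible limit of diffusion–advection equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Dębiec and Perthame proved that solutions of porous-medium-type equations with drift and growth approach their incompressible limit at rate $\gamma^{-1/2}$ in $\dot H^{-1}$. We derive this theorem from one pointwise inequality and the basic energy estimate. The proof treats the power and singular pressure laws together. It needs no maximum principle, finite speed of propagation, rescaling of the density, or logarithmic Hardy–Littlewood–Sobolev inequality.

## 1. Introduction

On $Q=(0,T)\times\mathbb R^d$, $d\ge2$, consider
$$\partial_t n-\nabla\cdot(n\nabla P(n)+n\nabla V)=gn$$
with the power law $P(s)=\frac{\gamma}{\gamma-1}s^{\gamma-1}$ or the singular law $P(s)=\frac{\epsilon s}{1-s}$, $0\le s<1$. We index both by $\epsilon=1/\gamma\in(0,1)$ and write the equation as
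$$\partial_t n=\Delta u+\nabla\cdot(n\nabla V)+gn,\qquad u=A_\epsilon(n),\tag{1}$$
where
$$A_\epsilon(s)=\int_0^s rP'(r)\,dr=s^\gamma\quad\text{or}\quad \epsilon\Big(\frac{s}{1-s}+\log(1-s)\Big).$$

### Known results

Alexander, Kim and Yao [1] obtained the rate $\gamma^{-1/24}$ in the Wasserstein distance $W_2$, for $g=0$. David, Dębiec and Perthame [5, Theorem 1.1] obtained the rate $\gamma^{-1/2}$ in $\dot H^{-1}$, with drift and growth. This is the theorem we reprove. All comments on [5] refer to its arXiv version of August 2021.

The rate $\gamma^{-1/2}$ in $W_2$ is due to David, Mészáros and Santambrogio [6]. Carrillo, Gwiazda and Skrzeczkowski [4] gave another proof for $V=0$. Both arguments use optimal transport and require conservation of mass. For stationary states, the sharp Wasserstein rate is $\gamma^{-1}$ [8].

The only earlier proof I know of the theorem with growth is that of [5]. It tests the difference of two equations with a Newtonian potential, and estimates the diffusion term only for densities at most $1$. For the power law it therefore takes a detour:

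1. It imports finite speed of propagation and a uniform $L^\infty$ bound on the pressure [5, Lemma 1.4].
2. It divides each density by a constant depending on $\gamma$ and compares the rescaled solutions.
3. It undoes the rescaling, using a bound on the $\dot H^{-1}$ norm of each density.

The singular law has a separate argument. In the plane, [5] also uses moment estimates, entropy estimates and the logarithmic Hardy–Littlewood–Sobolev inequality.

### What is new

The rate is not new; the proof removes this detour. Both pressure laws satisfy, at all densities,
$$u(1-n)\le\epsilon n,\qquad n-1\le\epsilon u.\tag{2}$$
For the power law these follow from the tangent-line inequalities $\gamma n^{\gamma-1}(1-n)\le 1-n^\gamma$ and $\gamma(n-1)\le n^\gamma-1$. For the singular law they follow from $\log(1-n)\le0$ and $n<1$.

If $(m,v)$ satisfies (2) with parameter $\delta$, then
$$\boxed{\begin{aligned}(n-m)(v-u)&=u(1-n)+v(1-m)+u(m-1)+v(n-1)\\&\le\epsilon n+\delta m+(\epsilon+\delta)\,uv.\end{aligned}}\tag{3}$$
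The left side is the diffusion term in the $\dot H^{-1}$ estimate. So it suffices to bound the mass and $\|u\|_{L^2(Q)}$. The latter bound comes from testing (1) with $u$ and using (2) again.

Section 3 contains the whole argument for the rate. Sections 4 and 5 supply two things that are not proved in [5]: the validity of the computations for weak solutions, and the $L^1$ continuity of the limit. Section 6 compares hypotheses.

**Credit.** Monotonicity in $H^{-1}$ goes back to Brezis [3]. Combining it with energy bounds is classical for regularised Stefan problems; see [7]. The first inequality in (2) and the computations (8) and (9) below come from [5]. Integral bounds on the pressure already replace $L^\infty$ bounds in the Wasserstein arguments of [4, 6].

## 2. The theorem

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$, and set
$$\|w\|_{-1}=\sup\Big\{\int w\psi:\ \psi\in C_c^\infty,\ \|\nabla\psi\|\le1\Big\},\qquad F_\epsilon(s)=\int_0^sA_\epsilon .$$
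Throughout, $\nabla V$ and $D^2V$ are locally bounded and $g$ is locally integrable on $[0,T]\times\mathbb R^d$.

As in [5], the solutions are taken as given. A *solution* is a distributional solution of (1) with
$$0\le n\in C([0,T];L^1),\quad u\in L^\infty(Q)\cap L^2(0,T;H^1),\quad n\nabla V\in L^2(Q),\quad gn\in L^1(Q).$$
None of these norms is assumed bounded uniformly in $\epsilon$.

The hypotheses are as follows.

**(V)** $D^2V\ge(\lambda+\frac12\Delta V)I$ for some $\lambda\in\mathbb R$.

**(G)** $g\le G$ for a constant $G$. If $d=2$, then $\Delta g\ge0$. If $d\ge3$, then $(\Delta g)_-\in L^\infty_tL^{d/2}_x$ or $\nabla g\in L^\infty_tL^d_x$.

**(D)** $\int \big(n^0_\epsilon+F_\epsilon(n^0_\epsilon)\big)\le M_0$, and $n_\epsilon^0-n_\infty^0\to0$ in $L^1$ and in $\|\cdot\|_{-1}$.

Conditions (V) and (G) are those used in [5]. Condition (D) is weaker than the assumptions on the data there; see Section 6.

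For the behaviour at infinity we assume **either** of the following.

**(a)** $|\nabla V|\le K(1+|x|)$ and $\Delta V\le K$. For $d\ge3$ the second bound follows by taking the trace of (V).

**(b)** The solutions are supported in a common ball.

Alternative (b) is the setting in which [5] works, through its Lemma 1.4. Alternative (a) concerns only the coefficient. We argue under (a), with $K\ge\max(G,0)$, and give the one change needed for (b) in Section 6.

Let $S$ be the constant in Sobolev's inequality $\|\psi\|_{L^{2d/(d-2)}}\le S\|\nabla\psi\|$ for $d\ge3$. In the three cases of (G), put respectively
$$\mu=0,\qquad \mu=\tfrac12S^2\|(\Delta g)_-\|_{L^\infty_tL^{d/2}_x},\qquad \mu=S\|\nabla g\|_{L^\infty_tL^d_x},$$
and let $\Lambda=G+\mu-\lambda$.

**Theorem.** *For either pressure law, there is a unique $n_\infty\in C([0,T];L^1(\mathbb R^d))$ such that $\sup_t\|n_\epsilon(t)-n_\infty(t)\|_{-1}\to0$. It satisfies $0\le n_\infty\le1$, and for $0\le t\le T$,*
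$$\|n_\epsilon(t)-n_\infty(t)\|_{-1}\le C\sqrt\epsilon+e^{\Lambda t}\|n_\epsilon^0-n_\infty^0\|_{-1},\tag{4}$$
*where $C=C(d,T,K,\Lambda,M_0)$.*

In [5] the estimate is printed without the factor $e^{\Lambda t}$. That form follows from (4) if $\Lambda\le0$, or if the initial error is $O(\sqrt\epsilon)$. In general it is false, as an example in Section 6 shows.

## 3. Proof of the rate

### Step 1. The energy estimate

Integrating (1) gives $\int n(t)\le M:=e^{KT}M_0$.

Put $E=\int F_\epsilon(n)$ and test (1) with $u$. Since $n\nabla u=\nabla(nu-F_\epsilon(n))$ and $0\le F_\epsilon(n)\le nu$,
$$E'+\|\nabla u\|^2\le\int\big(nu-F_\epsilon(n)\big)\Delta V+\int gnu\le2K\|n\|\,\|u\|.\tag{5}$$

Each inequality in (2) controls one factor on the right. The second gives $F_\epsilon(s)\ge(s-1)_+^2/(2\epsilon)$. Since $n^2\le 2n+(n-1)_+^2$, we get
$$\|n\|^2\le2M+2E.$$
The first gives $u\le n(1+u)$, hence $\min(u,1)\le2n$ and $|\{u>1\}|\le2M$. Write $u=\min(u,1)+(u-1)_+$. By the inequalities of Sobolev and Hölder,
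$$\|u\|\le\sqrt{2M}+C\|\mathbf 1_{\{u>1\}}\nabla u\|_{L^{2d/(d+2)}}\le C(1+\|\nabla u\|).$$

Thus (5) yields $E'+\frac12\|\nabla u\|^2\le C(1+E)$. Gronwall's lemma gives
$$\|u\|_{L^2(Q)}\le C,\qquad \|n(t)\|\le C,\qquad\|(n(t)-1)_+\|^2\le C\epsilon.\tag{6}$$

### Step 2. Comparing two solutions

Let $(n,u)$ and $(m,v)$ be solutions with parameters $\epsilon$ and $\delta$. Put $w=n-m$, and suppose $\|w(0)\|_{-1}<\infty$. Let $-\Delta\varphi=w$ with $\|\nabla\varphi\|=\|w\|_{-1}$. Testing the difference of the equations with $\varphi$ gives
$$\frac12\frac d{dt}\|w\|_{-1}^2=\int(n-m)(v-u)-\int w\,\nabla V\cdot\nabla\varphi+\int gw\varphi.\tag{7}$$

For the drift term, integration by parts and (V) give
$$-\int w\,\nabla V\cdot\nabla\varphi=\int\Big(\tfrac12\Delta V|\nabla\varphi|^2-\nabla\varphi\cdot D^2V\nabla\varphi\Big)\le-\lambda\|\nabla\varphi\|^2.\tag{8}$$

For the growth term,
$$\int gw\varphi=\int g|\nabla\varphi|^2+\int\varphi\,\nabla g\cdot\nabla\varphi\le(G+\mu)\|\nabla\varphi\|^2.\tag{9}$$
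Indeed, if $d=2$, then $g(t,\cdot)$ is subharmonic and bounded above, so it is constant. If $d\ge3$, apply the inequalities of Hölder and Sobolev to the last integral, either as written or in the form $-\frac12\int\varphi^2\Delta g$.

Inserting (3), (8) and (9) into (7) gives
$$\frac12\frac d{dt}\|w\|_{-1}^2\le\Lambda\|w\|_{-1}^2+(\epsilon+\delta)\big(M+\|u\|\,\|v\|\big).$$
By (6) and Gronwall's lemma,
$$\|n_\epsilon(t)-n_\delta(t)\|_{-1}\le C\sqrt{\epsilon+\delta}+e^{\Lambda t}\|n^0_\epsilon-n^0_\delta\|_{-1}.\tag{10}$$

### Step 3. The limit

By (D), (6) and (10), $n_\delta(t)$ converges weakly in $L^2$, uniformly in $t$, to a weakly continuous limit $n_\infty(t)$. Step 1 gives $0\le n_\infty\le1$ and $\int n_\infty(t)\le M$. The norm $\|\cdot\|_{-1}$ is weakly lower semicontinuous, so letting $\delta\to0$ in (10) proves (4). Uniqueness of the limit is immediate. ∎

## 4. The computations for weak solutions

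Let $\chi_R(x)=\chi(|x|/R)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. For $R\ge1$, condition (a) gives
$$|\nabla V||\nabla\chi_R|\le C\mathbf 1_{\{|x|\ge R\}}.$$

**Mass.** For each solution, (2) shows that $n$ is bounded and $u$ is integrable. Testing with $\chi_R$ and letting $R\to\infty$ proves the mass bound.

**Inequality (5).** We use the convexity argument of Alt and Luckhaus [2]. Let $\theta$ be nondecreasing and Lipschitz, and put $\Theta(s)=\int_0^s\theta(A_\epsilon(r))\,dr$. Then
$$\Theta(n(t))-\Theta(n(t-h))\le\theta(u(t))\,\big(n(t)-n(t-h)\big).$$
Multiply by a nonnegative test function, divide by $h$, and let $h\downarrow0$. The difference quotients of $n$ converge locally in $L^2_tH^{-1}_x+L^1$, and $\theta(u)$ is locally in $L^2_tH^1_x\cap L^\infty$. Also
$$n\theta(u)-\Theta(n)=\int_0^uA_\epsilon^{-1}(r)\theta'(r)\,dr$$
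has gradient $n\nabla\theta(u)$. We obtain, in distributions,
$$\begin{aligned}\partial_t\Theta(n)+\theta'(u)|\nabla u|^2\le{}&\nabla\cdot\big(\theta(u)\nabla u+\Theta(n)\nabla V\big)\\&+\big(n\theta(u)-\Theta(n)\big)\Delta V+gn\theta(u).\end{aligned}\tag{11}$$
Take $\theta(u)=u$, test with $\chi_R$, and let $R\to\infty$ to get (5). The function $E$ is continuous on $[0,T]$, because $n\in C_tL^1_x$ and $F_\epsilon'(n)=u$ is bounded.

**Identity (7).** We have $\partial_tw=\nabla\cdot j+gw$, where $j=\nabla(u-v)+w\nabla V\in L^2(Q)$.

If $d=2$, then $g=g(t)$, so $e^{-\int_0^tg}w\in H^1(0,T;\dot H^{-1})$. Thus (7) is the Hilbert space chain rule, with last term $g(t)\|w\|_{-1}^2$.

If $d\ge3$, then $w\in C_tL^q_x$ for all $1\le q<\infty$. Its Newtonian potential $\varphi$ is therefore continuous in time with values in $\dot H^1\cap L^\infty$. Insert the equation into
$$\|w(t)\|_{-1}^2-\|w(s)\|_{-1}^2=\int\big(w(t)-w(s)\big)\big(\varphi(t)+\varphi(s)\big).$$
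Summing over a partition and refining it gives (7) in integrated form.

**Inequality (8).** Since $\varphi\in H^2_{\rm loc}$, we may integrate by parts with $\chi_R\nabla V$ in place of $\nabla V$. The extra term is
$$I_R=\int\Big(\tfrac12|\nabla\varphi|^2\,\nabla V\cdot\nabla\chi_R-(\nabla\varphi\cdot\nabla V)(\nabla\varphi\cdot\nabla\chi_R)\Big).\tag{12}$$
It satisfies $|I_R|\le C\int_{|x|\ge R}|\nabla\varphi|^2\to0$.

**Inequality (9) for $d\ge3$.** By dominated convergence we may replace $g$ by $\max(g,-k)$ with $k$ large. This preserves (G) and its constants, by Kato's inequality or by the chain rule. For bounded $g$, both ends of (9) are continuous in $w\in L^{2d/(d+2)}$. The set $\Delta C_c^\infty$ is dense in this space, and the computation is valid for $\varphi\in C_c^\infty$.

## 5. Continuity of the limit in $L^1$

We show that, up to an integrable correction, $n_\infty$ is monotone along the drift. Weak continuity then implies strong continuity.

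In (11), take $\theta(u)=-(1-u/\sqrt\epsilon)_+$ and put $B_\epsilon=-\Theta$. By (2), $A_\epsilon(r)\le\epsilon/(1-r)$ for $r<1$, and $A_\epsilon(r)\ge1$ for $r\ge1+\epsilon$ in its domain. Hence $B_\epsilon(s)\to\min(s,1)$ uniformly. By (6), $B_\epsilon(n_\epsilon)\to n_\infty$ weakly in $L^2_{\rm loc}$. Moreover,
$$0\le n|\theta(u)|\le B_\epsilon(n)\le2,$$
and $\theta(u)\nabla u$ is the gradient of a function bounded by $\sqrt\epsilon$. Dropping $\theta'(u)|\nabla u|^2$ and letting $\epsilon\to0$, we get
$$\partial_tn_\infty-\nabla\cdot(n_\infty\nabla V)\ge-f,\qquad f=2K+2|g|.\tag{13}$$

Let $X_t$ be the flow of $-\nabla V$. It is globally defined and locally bi-Lipschitz. Let $J_t$ be its Jacobian, and set
$$\rho(t)=J_t\,n_\infty(t,X_t)+\int_0^tJ_s\,f(s,X_s)\,ds.$$
For $0\le\psi\in C_c^\infty$, testing (13) with $\psi\circ X_t^{-1}$ shows that $\int\rho(t)\psi$ is nondecreasing in $t$. It is also continuous, since $n_\infty$ is weakly continuous. As $\psi$ is arbitrary, $\rho(t)\ge\rho(s)$ almost everywhere for $t\ge s$. Therefore
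$$\int\psi\,|\rho(t)-\rho(s)|=\Big|\int\psi\,(\rho(t)-\rho(s))\Big|\to0\quad\text{as }t\to s.$$
So $J_tn_\infty(t,X_t)$ is continuous in $L^1_{\rm loc}$. Push-forward by $X_t$ is a strongly continuous family of $L^1$ isometries, and the flow and its inverse keep bounded sets bounded. Hence $n_\infty\in C([0,T];L^1_{\rm loc})$.

It remains to control the tails. For $R\ge1$, the weight $\omega_R=(1+|x|^2)/(R^2+|x|^2)$ satisfies
$$\Delta\omega_R\le2dR^{-2},\qquad |\nabla V||\nabla\omega_R|\le C\omega_R .$$
Also $\|u\|_{L^1(Q)}\le C$, by $u\le n+nu$ and (6). Test (1) with $\omega_R$, apply Gronwall's lemma, and let $\epsilon\to0$. This gives
$$\sup_t\int_{|x|\ge R}n_\infty(t)\le2\sup_t\int\omega_R\,n_\infty(t)\le C\Big(R^{-2}+\int\omega_R\,n_\infty^0\Big).$$
The right side tends to $0$ as $R\to\infty$. Thus $n_\infty\in C([0,T];L^1)$. ∎

## 6. Comparison with the statement in [5]

### The data and the growth rate

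In [5], the data converge in $L^1$ and have a common compact support and a uniform bound $P(n_\epsilon^0)\le p_M$. For both laws, $s\le e^{P(s)}$ and $F_\epsilon(s)\le s^2P(s)$. This gives the bound in (D), and convergence of the data in every $L^q$ with $1\le q<\infty$.

For $d\ge3$, Sobolev's inequality then gives convergence in $\|\cdot\|_{-1}$. For $d=2$, an integrable function $w$ has $\|w\|_{-1}=\infty$ unless $\int w=0$. The assertion of [5] therefore presupposes equal initial masses. In that case (D) follows from the Plancherel estimate $\|w\|_{-1}\le C(\||x|w\|_{L^1}+\|w\|)$.

In particular, a single nonzero density in the plane has infinite $\dot H^{-1}$ norm. This obstructs the rescaling argument of [5], but does not affect ours.

For the singular law, even the bound on $\int F_\epsilon(n^0_\epsilon)$ can be dropped. Since $n,m<1$, the term $uv$ is not needed in (3), so the rate uses only the mass bound. The tail estimate of Section 5 is then obtained as follows.

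- If $d\ge3$, (7)–(9) with $m=v=0$ bound $\iint nu$, and hence $\|u\|_{L^1(Q)}$.
- If $d=2$, (4) gives $\int n_\infty(t)=\int n_\epsilon(t)$ for small $\epsilon$. The mass is thus continuous, which upgrades continuity in $L^1_{\rm loc}$ to continuity in $L^1$.

The upper bound on $g$ is printed in two of the three reaction hypotheses of [5], and is used in its proof in all three.

### The factor $e^{\Lambda t}$ is necessary

Take $V=0$ and $g=1$, so that $\Lambda=1$. Let $0\ne\phi\in C_c^\infty(B_1)$ satisfy $|\phi|\le1$ and $\int\phi=0$. Set
$$n_\epsilon^0=\tfrac14e^{-T}\big(\mathbf 1_{B_1}+\epsilon^{1/4}\phi\big).$$
These data satisfy the assumptions of [5].

The pair $(m,v)=(e^tn_\epsilon^0,0)$ solves $\partial_tm=\Delta v+m$ and satisfies (2) with parameter $0$. Step 2 applies to it and gives $\|n_\epsilon(t)-e^tn_\epsilon^0\|_{-1}\le C\sqrt\epsilon$. Hence $n_\infty(t)=e^tn_\infty^0$, and
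$$\|n_\epsilon(T)-n_\infty(T)\|_{-1}\ge e^T\|n_\epsilon^0-n_\infty^0\|_{-1}-C\sqrt\epsilon .$$
The initial error is a positive multiple of $\epsilon^{1/4}$. So no factor smaller than $e^T$ is possible.

### Alternative (b)

Condition (V) alone does not control the drift at infinity. For example, $V=-|x|^3$ satisfies (V) in $\mathbb R^3$, and its flow reaches infinity in finite time. This is why we state (a) and (b) explicitly.

Assume (b). Normalising $V(t,0)=0$ and cutting $V$ off outside a larger ball leaves the equation unchanged and gives (a). All the arguments above apply, except that (8) must use the original $V$. It therefore suffices to show $\limsup_{R\to\infty}I_R\le0$ in (12), at a fixed time. Since $w$ has compact support,
$$\nabla\varphi=c\,x|x|^{-d}+O(|x|^{-d}),\qquad\text{with }c=0\text{ if }d=2.$$

If $d=2$, (V) says that the second derivatives $V_{12}$ and $V_{11}-V_{22}$ are bounded. Hence
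$$\frac d{dx_1}\int_0^1V_1(x_1,y)\,dy=V_2(x_1,1)-V_2(x_1,0)+O(1)=O(1+|x_1|).$$
It follows that $V_1=O(1+|x|^2)$, and likewise for $V_2$. Thus $I_R=O(1/R)$.

If $d\ge3$, put $h(r)=\int_{B_r}\Delta V=\int_{\partial B_r}\partial_rV$. Since $\Delta V$ is bounded above, $h(r)\le Cr^d$. The radial component of (V) gives $(r^{2-2d}h)'\ge-Cr^{1-d}$, so $h(r)\ge-Cr^{2d-2}$ for $r\ge1$. A nonnegative matrix is bounded by its trace, so (V) also gives $|D^2V|\le C(1+|\Delta V|)$. Together these bounds yield $\int_{B_r}|D^2V|\le Cr^{2d-2}$. Integration along rays then gives $\int_{B_r}|\nabla V|\le Cr^{2d-1}$. Therefore
$$I_R=\frac{c^2}2\int_R^{2R}r^{2-2d}|\chi_R'(r)|\,h(r)\,dr+O\Big(R^{-2d}\int_{B_{2R}}|\nabla V|\Big)\le\frac CR .$$
This proves the theorem under (b).

Finally, the $L^{4/3}$ rate of [5, Theorem 1.2] is deduced there from the $\dot H^{-1}$ rate by interpolation with a $BV$ bound. That deduction is unchanged.
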